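\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
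\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bs}{\backslash}
\newcommand{\disc}{\mathrm{disc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\title[Twisted limit multiplicities without an auxiliary place]{Limit multiplicities for self-dual and conjugate self-dual representations of $\GL_n$ without an auxiliary place}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the asymptotics, along principal congruence subgroups, of the sum of twisted traces of the self-dual or conjugate self-dual automorphic representations of $\GL_n$ of each endoscopic type. The limit formula of Takanashi and Wakatsuki requires a Steinberg or supercuspidal condition at an auxiliary place. Ours holds for every test function and every sequence of levels. The exponent in the remainder grows linearly with $n$, and it is best possible in three of the four cases. We deduce the automorphic density theorem in all four cases.
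\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main theorems}

This paper concerns the twisted limit multiplicity problem for $\GL_n$. One weights each self-dual or conjugate self-dual automorphic representation by the trace of an outer automorphism on its vectors of a given level, and asks how the local components are distributed as the level grows. Takanashi and Wakatsuki \cite{TW} solved this problem when the component at one finite place is prescribed to be Steinberg or supercuspidal. We solve it with no local condition.

Unlike \cite{TW}, we use the endoscopic classification of Arthur \cite{Art13} and Mok \cite{Mok}. Its remaining hypotheses have been removed in \cite{AGIKMS} and \cite{HD}.

\subsection{Overview of earlier work and of our method}

For cocompact lattices, convergence of the spectrum to the Plancherel measure is due to DeGeorge and Wallach \cite{DW}, Delorme \cite{Del} and Sauvageot \cite{Sau}. Finis, Lapid and M\"uller \cite{FLM15} treated $\GL_n$. Their method applies to quasi-split classical groups by \cite{FL17,FL19} and, for arbitrary dyadic levels, by the recent work of Glazer, Lapid, Mao and Shusterman \cite{GLMS}.

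The twisted limit formula of \cite{TW} is proved along a tower of levels, under one of two conditions at a finite place $v_0$.
\begin{itemize}
\item[(A1)] The test function at $v_0$ is a pseudo-coefficient of a twist of the Steinberg representation, and only finitely many primes divide the levels.
\item[(A2)] The test function at $v_0$ is a supercuspidal matrix coefficient.
\end{itemize}
Removing these conditions is one of the problems that motivate the work of M\"uller and Wakatsuki \cite{MuW}. The density theorem of \cite{TW} is further restricted to conjugate self-dual representations and to levels composed of split primes.

We transfer the problem to a classical group $H$. The transfer at the level places follows ideas of Ferrari \cite{Fer}, Ganapathy and Varma \cite{GV} and Oi \cite{Oi}. The main difficulty is that the discrete spectrum of $H$ also contains non-cuspidal Arthur parameters. Their contribution has been bounded for cohomological or holomorphic forms under restrictions on the level \cite{MS,DGG,KWY}, and Kala \cite{Kal} used descent to count self-dual forms in the eigenvalue aspect.

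We bound this contribution for all levels by the Cauchy--Schwarz inequality over inertial classes. This needs two mean square estimates: one for dimensions of fixed vectors (Lemma \ref{lem:dim}), and one for numbers of cusp forms (Proposition \ref{prop:count}). The second must be uniform in the discriminant of an even orthogonal group, and for this we use the twisted trace formula.

\subsection{Limit formula}

Let $F$ be a number field with ad\`ele ring $\A$, let $E/F$ have degree at most $2$, and let $\iota$ generate its Galois group. Put $G=\mathrm{Res}_{E/F}\GL_n$ with $n\ge2$, and $\theta(g)=J\,\iota({}^tg^{-1})J^{-1}$, where $J$ is antidiagonal with entries $1,-1,1,\dots$. Put $\delta=(-1)^m\diag(1_{m+1},-1_m)$ if $E=F$ and $n=2m+1$, and $\delta=1$ otherwise. We write $\tG=G\theta$ and $\gamma=\delta\theta$.

Fix a finite set $S$ of places containing the archimedean places and those ramified in $E$. For an ideal $\fn=\prod\fp_v^{r_v}$ we denote its norm by $N$ and the principal congruence subgroup by $K(\fn)$. The operators $\pi_v(\theta)$ are normalized as in \cite[\S2.2]{Art13}, using a fixed character $\psi_F$ of $F\bs\A$. For a $\theta$-stable automorphic representation $\pi$, an ideal $\fn$ prime to $S$, and $f$ in the Hecke algebra $\cH(G(F_S))$, set
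\[
t(\pi,\fn)=\tr\bigl(\pi^S(\delta)\pi^S(\theta)\bigm|(\pi^S)^{K^S(\fn)}\bigr),\qquad \hat f(\pi_S)=\tr\bigl(\pi_S(f)\pi_S(\theta)\bigr).
\]

Every $\theta$-stable discrete automorphic representation belongs to a unique simple twisted endoscopic datum $H$, which we call its \emph{type}. Let $\cD_H$ be the set of those of type $H$, and $\cC_H$ the subset of cuspidal ones. We consider the following quasi-split groups $H$, and define $M_H(\fn)$ and $d_H$ by the table.
\[
\begin{array}{ll|l|l|l}
 & & H & M_H(\fn) & d_H\\ \hline
\text{(i)} & E\ne F & \U_n & |\U_n(\fo_F/\fn)| & n-1\\
\text{(ii)} & E=F,\ n=2m & \SO_{2m+1} & |\Sp_{2m}(\fo_F/\fn)| & \max(1,2m-2)\\
\text{(iii)} & E=F,\ n=2m+1 & \Sp_{2m} & w(\fn)\,|\Sp_{2m}(\fo_F/\fn)| & m\\
\text{(iv)} & E=F,\ n=2m & \SO_{2m}(\chi) & \chi(\fn)N^{-m}|\Sp_{2m}(\fo_F/\fn)| & 1\ (m\le2),\ \ m-\frac12\ (m\ge3)
\end{array}
\]
Case (i) comprises two data $H_\pm$, one for each Asai sign. In Case (iii) the central character is trivial, and
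\[
w(\fn)=\prod_{v\mid 2}q_v^{2m\min(\ord_v2,\lfloor r_v/2\rfloor)},
\]
where $q_v$ is the norm of $\fp_v$. In Case (iv) the central character $\chi$ is unramified outside $S$, and $\chi\neq1$ if $m=1$. The other central characters are dealt with in Corollary \ref{cor:total}.

Put $z=-1\in H(F)$ in Case (iii) and $z=1$ otherwise. For a tempered representation $\sigma$ of $H(F_S)$, let $\omega_\sigma$ be its central character and $|\Pi_\sigma|$ the size of its packet. Let $\mu_H$ be the image of the measure $\omega_\sigma(z)|\Pi_\sigma|^{-1}d\mu_{\mathrm{pl}}(\sigma)$ under the endoscopic lift to $G(F_S)$, where $\mu_{\mathrm{pl}}$ is the Plancherel measure. Finally, set
\[
\mu_{H,\fn}=\frac1{M_H(\fn)}\sum_{\pi\in\cC_H}t(\pi,\fn)\,\delta_{\pi_S},
\]
where $\delta_{\pi_S}$ is the Dirac measure.

\begin{theorem}\label{thm:main}
In each of Cases {\rm(i)--(iv)} there is a constant $c_H\ne0$ such that, for all $f\in\cH(G(F_S))$, all $\fn$ prime to $S$ and all $\epsilon>0$,
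\begin{equation}\label{eq:main}
\mu_{H,\fn}(\hat f)=c_H\,\mu_H(\hat f)+O_{f,\epsilon}\bigl(N^{-d_H+\epsilon}\bigr).
\end{equation}
The same holds with $\cD_H$ in place of $\cC_H$.
\end{theorem}

\begin{proof}
We use the notation of \S\ref{sec:setup}. Let $e_{v,r}$ be the characteristic function of $\gamma K_v(\fp_v^r)$ divided by its volume, and put $e_\fn=\bigotimes_{v\notin S}e_{v,r_v}$. For $\pi\in\cD_H$, the twisted character identity gives
\[
t(\pi,\fn)\hat f(\pi_S)=\Theta_\pi(f^H\otimes e_\fn^H).
\]
Proposition \ref{prop:transfer} describes $e_{v,r_v}^H$, unless $v$ is one of finitely many bad places and $r_v$ is below a fixed bound. There are finitely many possibilities for these exceptional places and their exponents. We fix one, and let $S'$ be the union of $S$ and the exceptional places.

The component outside $S'$ of $x\mapsto e^H_\fn(zx)$, divided by its value at $1$, is a bounded multiple of a function $\varphi$ as in Theorem \ref{thm:asym}, for an ideal of norm $\asymp N$. Since $z$ acts trivially on automorphic forms, that theorem gives
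\[
\sum_\pi t(\pi,\fn)\hat f(\pi_S)=\frac{\vol(H(F)\bs H(\A))}{m_H}\,e_\fn^H(z)\bigl(f^H(z)+O(N^{-d_H+\epsilon})\bigr).
\]
By Proposition \ref{prop:value}, $e^H_\fn(z)$ is a fixed non-zero multiple of $M_H(\fn)$. By \eqref{eq:planch}, $f^H(z)=\mu_H(\hat f)$.
\end{proof}

The sum studied in \cite{TW} is not separated by type. Up to the factor $\vol(K^S(\fn))$ it is $\mathcal T(\fn,f)=\sum t(\pi,\fn)\hat f(\pi_S)$, taken over all $\theta$-stable discrete $\pi$.

\begin{corollary}\label{cor:total}
Let $f\in\cH(G(F_S))$ be arbitrary.
\begin{itemize}
\item[(i)] If $E\ne F$, then $\mathcal T(\fn,f)/M_{\U_n}(\fn)=\sum_\pm c_{H_\pm}\mu_{H_\pm}(\hat f)+O(N^{-(n-1)+\epsilon})$.
\item[(ii)] If $E=F$, $n=2m$ and $H=\SO_{2m+1}$, then $\mathcal T(\fn,f)/M_H(\fn)=c_H\mu_H(\hat f)+O(N^{-m+\epsilon})$.
\item[(iii)] If $E=F$, $n=2m+1$ and $H=\Sp_{2m}$, then
\[
\mathcal T(\fn,f)/M_H(\fn)=\sum_\chi\bigl(c_H\mu_H(\hat f_\chi)+O(N^{-m+\epsilon})\bigr),\qquad f_\chi=(\chi_S\circ\det)f.
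\]
Here $\chi$ runs over the Hecke characters with $\chi^2=1$ whose conductor outside $S$ divides $\fn$.
\item[(iv)] If $E=F$, $n=2m$, and $\hat f$ vanishes on the support of $\mu_{\SO_{2m+1}}$, then
\[
\frac{N^m\,\mathcal T(\fn,f)}{|\Sp_{2m}(\fo_F/\fn)|}=\sum_{H=\SO_{2m}(\chi)}\bigl(\chi(\fn)\,c_H\mu_H(\hat f)+O(N^{-d_H+\epsilon})\bigr).
\]
The sum is over the finitely many data of Case {\rm(iv)}.
\end{itemize}
\end{corollary}

\begin{proof}
We sum \eqref{eq:main} over the types. Suppose $E=F$. If $n$ is odd, every $\pi$ is uniquely $\pi_0\otimes\chi$ with $\pi_0\in\cD_{\Sp_{2m}}$. We have $t(\pi,\fn)=t(\pi_0,\fn)$ if $\chi$ is as in (iii), and $t(\pi,\fn)=0$ otherwise.

Let $n$ be even. For $a\in\fo_v^\times$, a symplectic similitude in $\GL_n(\fo_v)$ conjugates $\theta$ to $a\theta$. Hence $t(\pi,\fn)=0$ if the central character is ramified outside $S$. In (ii), the finitely many remaining orthogonal types contribute $O(N^{-m})$. In (iv), the hypothesis means that the transfer of $f$ to $\SO_{2m+1}$ is stably zero, so that type does not contribute.
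\end{proof}

\begin{remark}
The test functions of the main theorem of \cite{TW} are special cases of those in Corollary \ref{cor:total}. There the limit is written in terms of $\gamma$-factors. In Cases (i), (ii) and (iv), $\vol(K^S(\fn))|M_H(\fn)|$ is proportional to the factor $\mathfrak m^S(\fn)$ or $\tilde{\mathfrak m}^S(\fn)$ of \cite{TW}. In Case (iii) the factor in the arXiv version of \cite{TW} differs from ours by a bounded quantity at each prime dividing $\fn$. This has no effect on towers involving finitely many primes. We compute our factor directly in Proposition \ref{prop:value}.
\end{remark}

\begin{theorem}\label{thm:sharp}
Let $F=\Q$, and let $E$ be $\Q$ or imaginary quadratic. In Case {\rm(i)}, in Case {\rm(ii)} with $m\ge2$, and in Case {\rm(iii)}, there are $S$ and $f$ such that
\[
|\mu_{H,\fn}(\hat f)-c_H\mu_H(\hat f)|\gg N^{-d_H}
\]
for all large primes $\fn$. Thus the exponent $d_H$ cannot be increased.
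\end{theorem}

This is proved in \S\ref{sec:sharp}. We have not determined the best exponent in Case (iv).

\subsection{Automorphic density theorem and globalization}

\begin{theorem}\label{thm:density}
Consider any of Cases {\rm(i)--(iv)}, and let $N\to\infty$ through ideals prime to $S$.
\begin{enumerate}
\item If $Y$ is a relatively compact subset of the $\theta$-stable tempered dual of $G(F_S)$ and $|\mu_H|(\partial Y)=0$, then $\mu_{H,\fn}(Y)\to c_H\mu_H(Y)$.
\item If $Y$ is a relatively compact subset of the unitary dual consisting of non-tempered representations, then $|\mu_{H,\fn}|(Y)\to0$.
\end{enumerate}
The same holds with $\cD_H$ in place of $\cC_H$.
\end{theorem}

This is proved in \S\ref{sec:density}. Applying (1) to a small ball gives globalization with no auxiliary place.

\begin{corollary}
Let $Y$ be a non-empty open subset of the support of $\mu_H$, for instance a point with discrete parameter. For every $\fn$ prime to $S$ of large norm, there is $\pi\in\cC_H$ with $\pi_S\in Y$ and $t(\pi,\fn)\ne0$.
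\end{corollary}

\part{Local estimates}

In this part we transfer the functions $e_{v,r}$ to $H$, and we compare fixed vectors on $G$ and on $H$.

\section{Setup}\label{sec:setup}

\subsection{Notation}
At a finite place $v$ we write $\fo,\fp,\varpi,q$ for the ring of integers, its maximal ideal, a uniformizer and the order of the residue field. We write $K(r)$ and $K_H(r)$ for the principal congruence subgroups of level $\fp^r$, and give $K=K(0)$ and $K_H=K_H(0)$ volume $1$. Let $u_H$ be the dimension of a maximal unipotent subgroup of $H$, and put $b_H=\dim H-u_H$. In auxiliary statements we allow $n=1$, and arbitrary $\chi$ in Case (iv).

A finite place is \emph{good} if it lies outside a sufficiently large finite set depending on $H$ and $\psi_F$, and \emph{bad} otherwise. Constants in local estimates are independent of $v$ and $r$. We use freely that $\prod_{v\mid\fn}C(r_v+1)^C\ll N^\epsilon$.

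In Case (iv), as in \cite{Art13}, test functions on $H$ are invariant under the outer automorphism at each place. Representations and $K_H$-types are taken up to this automorphism.

\subsection{The endoscopic classification}
We identify functions on $G$ and on $\tG$, and write $\tr\tilde\pi(f)=\tr(\pi(f)\pi(\theta))$. For a local $L$-parameter $\phi$ of type $H$, let $I_\phi$ be the standard module of $G(F_v)$. Let $\Sigma_\phi$ be the sum of the standard modules of the members of its packet on $H(F_v)$. Their restrictions to compact subgroups depend only on the connected component of $\phi$ in the space of $\theta$-stable parameters, and every component contains tempered parameters. We use the following results of \cite{Art13,Mok}.

\smallskip
(E1) There is a transfer $f\mapsto f^H$ of Hecke algebras. It is surjective on stable orbital integrals, it sends $\one_{K\theta}$ to $\one_{K_H}$ at good places, and $\tr\tilde I_\phi(f)=\tr\Sigma_\phi(f^H)$. Every tempered packet has a generic member. Evaluation at a central element is a stable distribution, so the Plancherel formula gives
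\begin{equation}\label{eq:planch}
f^H(z)=\mu_H(\hat f),\qquad f^H(1)=|\mu_H|(\hat f).
\end{equation}

(E2) The discrete spectrum of $H$ is a sum of spaces $L^2_\psi$ indexed by parameters $\psi=\boxplus_i\pi_i[l_i]$. Here $\pi_i$ is a $\theta$-stable cuspidal representation of $\GL_{k_i}$, and $\sum k_il_i=n$. It has the parity of $H$ if $l_i$ is odd, and the opposite parity otherwise. We have
\[
\tr(h\mid L^2_\psi)=\frac{m_\psi}{|\cS_\psi|}\sum_{x\in\cS_\psi}\varepsilon_\psi(x)\prod_v\Theta_{\psi,x,v}(h_v),\qquad \Theta_{\psi,x,v}=\sum_{\sigma\in\Pi_{\psi_v}}\langle x,\sigma\rangle\tr\sigma,
\]
with $m_\psi\le2$ and $\varepsilon_\psi$ a sign character. At a good place, $\Theta_{\psi,x,v}(\one_{K_H})$ is $1$ if $\psi_v$ is unramified and $0$ otherwise.

The parameters with one summand correspond to the $\pi\in\cD_H$. For them $\cS_\psi=1$ and $m_\psi=m_H$, where $m_H=2$ in Case (iv) and $m_H=1$ otherwise. The distribution $\Theta_\pi=\prod_v\Theta_{\psi,1,v}$ satisfies $\Theta_\pi(f^H)=\tr\tilde\pi(f)$. If $\pi\in\cC_H$, we call $\psi$ \emph{cuspidal}. Then $\Theta_\pi$ is the character of $\Sigma_\pi=\bigotimes_v\Sigma_{\phi_v}$, where $\phi_v$ is the parameter of $\pi_v$.

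\smallskip
We need two further facts at finite places.

\smallskip
(E3) The parameter of an irreducible representation of $H(F_v)$ is compatible with cuspidal support. In particular, its restriction to inertia depends only on the Bernstein component, and discrete parameters trivial on $\mathrm{SL}_2$ have supercuspidal packets \cite{Moe,Xu}.

(E4) At a good place, the depth of each member of a packet is at most the depth of the parameter \cite{Oi}. For $\GL_n$ the two depths agree at every place.

\begin{lemma}\label{lem:standard}
Each $\Theta_{\psi,x,v}$ is a combination of $O(1)$ characters of standard modules, with coefficients $O(1)$. Their parameters have bounded real exponents and the same infinitesimal parameter as $\psi_v$. In particular, for finite $v$ they agree with $\psi_v$ on inertia.
\end{lemma}

\begin{proof}
By the endoscopic character identity, $\Theta_{\psi,x,v}$ is the transfer of a stable character of an endoscopic group of $H$. That stable character is defined by the twisted character of an irreducible representation of a product of general linear groups. Expand the latter in twisted standard characters, as in \cite[\S2.2]{Art13}. Those which occur have the same infinitesimal parameter and no larger exponents.

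The number of parameters with a given infinitesimal parameter is bounded in terms of $n$, and so is the length of a standard module. Since the change of basis is unitriangular, the coefficients are bounded. Each term transfers back to a signed sum of the standard modules in a packet of $H$.
\end{proof}

\section{Transfer of principal congruence subgroups}

Let $v$ be finite, and let $\fg$ and $\fh$ be the Lie algebras of $G(F_v)$ and $H(F_v)$. For $\Phi\in C_c^\infty(\fg)$, $\Phi'\in C_c^\infty(\fh)$ and large $r$, define functions supported near $\gamma$ and near $z$ by
\[
\Phi_r(\gamma(1+Z))=q^{r\dim G}\Phi(\varpi^{-r}Z),\qquad \Phi'_r(z\exp X)=q^{r\dim H}\Phi'(\varpi^{-r}X).
\]
The centralizer $\fk$ of $\gamma$ in $\fg$ is $\mathfrak u_n$ if $E\ne F$, and $\mathfrak{sp}_{2m}$ if $E=F$. We have $\fg=\fk\oplus\fq$ with $\fq=(1-\Ad\gamma)\fg$. Put $\Phi^\flat(X)=\int_\fq\Phi(X+Y)\,dY$ for $X\in\fk$. Let $\kappa=\chi_v(\varpi)q^m$ in Case (iv), and $\kappa=1$ otherwise.

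\begin{proposition}\label{prop:transfer}
\begin{enumerate}
\item For each $\Phi$ there is $\Phi^H\in C_c^\infty(\fh)$ such that $\kappa^r\Phi^H_r$ is a transfer of $\Phi_r$ for all large $r$. It depends only on the orbital integrals of $\Phi^\flat$, and every test function on $\fh$ occurs as some $\Phi^H$.
\item If $v$ is good and $r\ge1$, a non-zero multiple of $\one_{zK_H(r)}$ is a transfer of $e_{v,r}$.
\end{enumerate}
\end{proposition}

Note that $e_{v,r}$ is a multiple of $\Phi_r$ for $\Phi=\one_{\fg(\fo)}$.

\begin{proof}
For $Y\in\fq$ and $X\in\fk$ we have
\[
\exp(-Y)\,\gamma\exp(X)\exp(Y)=\gamma\bigl(1+X+(1-\Ad\gamma^{-1})Y+\text{higher terms}\bigr),
\]
and the linear part is an isomorphism. By the inverse function theorem, for large $r$ and every invariant locally integrable function $\Theta$,
\begin{equation}\label{eq:descent}
\int\Phi_r\,\Theta=c\,q^{r\dim\fk}\int_\fk\Phi^\flat(\varpi^{-r}X)\,\Theta(\gamma\exp X)\,dX,
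\end{equation}
with a constant $c>0$. If $v$ is good, the map is a bijection $\fp^r\fq(\fo)\times\fp^r\fk(\fo)\to\gamma K(r)$ with unit Jacobian for every $r\ge1$. Then \eqref{eq:descent} holds for $\Phi=\one_{\fg(\fo)}$ and all $r\ge1$.

The norm of $\gamma\exp X$ is $z\exp X_H$, where $X_H$ has the same non-zero eigenvalues as $2X$. By Waldspurger's descent of transfer factors \cite{Wal}, the transfer factor there is a non-zero constant times the factor of a Lie algebra transfer $\eta\mapsto\eta^H$ from $\fk$ to $\fh$. This holds for small $X$, and for all topologically nilpotent $X$ if $v$ is good. Up to the dilation by $2$, this transfer is the identity in Cases (i) and (iii), the non-standard transfer in Case (ii), and ordinary endoscopic transfer in Case (iv).

The Lie algebra transfer exists, and at good places it sends $\one_{\fk(\fo)}$ to a non-zero multiple of $\one_{\fh(\fo)}$ \cite{Wal,Ngo}. By the homogeneity of discriminants and transfer factors \cite[\S3.2]{Fer},
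\begin{equation}\label{eq:homog}
\eta(a^{-1}\,\cdot\,)\longmapsto\begin{cases}\chi_v(a)|a|^m\,\eta^H(a^{-1}\,\cdot\,)&\text{in Case (iv)},\\ \eta^H(a^{-1}\,\cdot\,)&\text{otherwise,}\end{cases}\qquad a\in F_v^\times.
\end{equation}
Taking for $\Theta$ in \eqref{eq:descent} the lift of an arbitrary stably invariant function on $H$, we obtain (2) and the existence of $\Phi^H$.

In Cases (i)--(iii) the Lie algebra transfer is bijective on stable orbital integrals. In Case (iv), the class of $\gamma$ is the only semisimple class with norm $1$. So surjectivity near $0$ follows from (E1) by descent, and surjectivity in general follows from \eqref{eq:homog}.
\end{proof}

The distribution $f\mapsto f^H(z)$ is a singular twisted orbital integral; compare \cite{BP}. We need only its values on the functions $e_{v,r}$.

\begin{proposition}\label{prop:value}
Let $H$ be as in Theorem \ref{thm:main} and $v\notin S$. There is $c_v\ne0$, equal to $1$ for good $v$, such that $e_{v,r}^H(z)=c_vM_H(\fp^r)$ for all $r\ge0$.
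\end{proposition}

\begin{proof}
Identify $g\theta$ with the sesquilinear form $B=(gJ)^{-1}$, so that conjugation becomes change of basis. The invariant distribution $f\mapsto f^H(z)$ is supported on the elements whose semisimple part has norm $z$. These semisimple parts are the $(-1)^{n-1}$-hermitian forms in Case (i), the alternating forms in Cases (ii) and (iv), and the scalar multiples of conjugates of $\gamma$ in Case (iii).

At each of them the distribution descends to $\eta\mapsto\eta^H(0)$. This is a combination of nilpotent orbital integrals, and at $\gamma$ it is non-zero by surjectivity. By \eqref{eq:homog}, only the zero orbit occurs in Cases (i)--(iii). In Case (iv) only the orbits of dimension $2m$ occur. These are the minimal ones, and they are permuted transitively by scaling.

In Cases (i) and (ii), the unimodular forms in question make up one $K$-orbit, on which the distribution is an invariant measure. So $e^H_{v,r}(z)/e^H_{v,0}(z)$ equals $[K:K(r)]$ divided by the size of the orbit modulo $\fp^r$. This is $M_H(\fp^r)$.

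In Case (iii) the distribution is also invariant under the center. The unimodular forms in question are $B=A+a\,x\otimes x$, where $a$ is a unit, $x$ is a primitive linear form, and $A$ is alternating and unimodular on $\ker x$. They make up one orbit of $\fo^\times\times K$. Modulo $\fp^r$ and rescaling of $x$, there are $|\GL_n(\fo/\fp^r)|/|\Sp_{2m}(\fo/\fp^r)|$ triples $(A,a,x)$. Comparing the quadratic forms $ax^2$, we see that each $B$ modulo $\fp^r$ comes from
\[
\#\{y\in(\fo/\fp^r)^{2m}:2y_i=y_i^2=0\text{ for all }i\}=w(\fp^r)
\]
triples. This gives the assertion as before.

In Case (iv), by \eqref{eq:homog}, the distribution on $K\theta$ is a non-zero multiple of
\[
\int f(A+a\,x\otimes x)\,\chi_v(a)|a|^m\,d^\times a\,dx\,dA .
\]
Here $A$ is unimodular and alternating, $x$ is primitive, and $a\in\fo$. The form lies in $\gamma K(r)$ exactly when $A$ does and $a\in\fp^r$. So the ratio is that of Case (ii) multiplied by $(\chi_v(\varpi)q^{-m})^r$.

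Finally, $c_v=e^H_{v,0}(z)$ equals $1$ at good places by (E1).
\end{proof}

\section{Fixed vectors}

\subsection{Gelfand--Graev vectors}
The vectors below are variants of those of Howe and Rodier \cite{Rod}; the same subgroups appear in \cite{Ras}.

Let $L$ be $\GL_n$ at any finite place, or $H$ at a good place. Let $TU$ be a Borel subgroup, $\psi_U$ a generic character of $U$, and $r\ge1$. Choose a hyperspecial point $x_0$ in the apartment of $T$ such that, for each simple root $\alpha$, the character $\psi_U$ is trivial on $U_\alpha\cap L_{x_0,r}$ but not on $U_\alpha\cap L_{x_0,r-1}$. Here $L_{x,j}$ is the Moy--Prasad filtration, and we put $K_j=L_{x_0,j}$. Then $\psi_U$ defines a character $\Psi$ of $J_r=(U\cap K_0)K_r$ which is trivial on $K_r$.

\begin{lemma}\label{lem:GG}
\begin{enumerate}
\item Let $\sigma$ be irreducible of depth at most $r-1$, with a $\psi_U$-Whittaker functional $\ell\ne0$. Then $\sigma$ has a $(J_r,\Psi)$-eigenvector on which $\ell$ does not vanish.
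\item A representation of $K_0/K_r$ containing $\Psi$ has dimension $\gg q^{r\dim U}$.
\item Let $L=\GL_n$. In a representation that is irreducible, or parabolically induced from an irreducible one, the $(J_r,\Psi)$-eigenspace has dimension at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Some vector $w\ne0$ is fixed by a group $L_{x,(r-1)+}$. Translating $w$, we may assume $\ell(w)\ne0$. Translating further by $U$, we may assume that $x$ lies in the apartment. Then $\psi_U$ is trivial on $U\cap L_{x,(r-1)+}$, which forces $\alpha(x-x_0)\le0$ for all simple $\alpha$. Hence $T\bar U\cap K_r\subset L_{x,(r-1)+}$, where $\bar U$ is opposite to $U$. Since $J_r=(U\cap K_0)(T\bar U\cap K_r)$, projecting $w$ to the eigenspace does not change $\ell(w)$.

(2) For $r=1$, this follows from the degree formula for the constituents of the Gelfand--Graev representation \cite[\S10]{DL}. For $r\ge2$ put $s=\lfloor r/2\rfloor$. The characters of the abelian group $K_{r-s}/K_r$ are given by elements $\xi$ of the Lie algebra modulo $\fp^s$. Some $\xi$ that occurs agrees with $\Psi$ on $U\cap K_{r-s}$. Its components in the negative simple root spaces are units, and those in the other negative root spaces vanish. So $\xi$ is regular modulo $\fp$, and its orbit has $\gg q^{2s\dim U}$ elements.

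If $r=2s+1$, then $K_s$ acts on the $\xi$-eigenspace. The commutator form $\langle\xi,[\,\cdot\,,\cdot\,]\rangle$ on $K_s/K_{s+1}$ has rank $2\dim U$, so this eigenspace has dimension at least $q^{\dim U}$.

(3) Such a representation is a subquotient of one induced from a supercuspidal representation. The latter has the same restriction to $K_0$ as an irreducible generic representation, so we may assume that we are in that case. We may also assume $K_0=\GL_n(\fo)$.

Let $W$ be the Whittaker function of an eigenvector, and suppose $W(g)\ne0$ with $g\in\GL_k$, $k<n$. Equivariance under column $k+1$ of $U(\fo)$ shows that the last row of $g$ is congruent to $(0,\dots,0,1)$ modulo $\fp^r$. Thus $g\in U\,\GL_{k-1}K_r$. By induction, $W(1)$ determines $W$ on $\GL_{n-1}$. It therefore determines the vector, by the injectivity of the Kirillov model.
\end{proof}

\subsection{Comparison of levels}

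\begin{proposition}\label{prop:level}
There are integers $a_v\ge0$, equal to $0$ at good places, such that for all $\phi$ of type $H$ and all $r\ge0$:
\begin{enumerate}
\item if $\Sigma_\phi^{K_H(r)}\ne0$, then $I_\phi^{K(r+a_v)}\ne0$;
\item if $I_\phi^{K(r)}\ne0$, then $\dim\Sigma_\phi^{K_H(r+a_v)}\gg q^{ru_H}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\phi$ is tempered. Put $d(R)=\dim\Sigma_\phi^{K_H(R)}$.

Let $v$ be good. By (E1) and Proposition \ref{prop:transfer}(2), $d(r)$ is a non-zero multiple of $\tr\tilde I_\phi(e_{v,r})$. This gives (1), and also (2) for $r=0$. For $r\ge1$, the hypothesis of (2) and (E4) show that a generic member of the packet has depth at most $r-1$. Lemma \ref{lem:GG} gives the lower bound at some hyperspecial point. These points are conjugate under the adjoint group, which preserves $\Sigma_\phi$.

Let $v$ be bad. Choose $\Phi$ with $\Phi^H=\one_{\fh(\fo)}$. For $R$ beyond a bound independent of $\phi$, we have $\tr\tilde I_\phi(\Phi_R)=\pm c\,\kappa^Rd(R)$, where $c\ne0$ and the sign is independent of $R$. This gives (1).

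For (2), we may assume $r\ge1$. We first show that $d(R)$ satisfies a linear recurrence for $R\ge r+O(1)$. For $\eta\in C_c^\infty(\fk)$ put $\mathsf D\eta=q^{2\dim\fk}\eta(\varpi^{-2}\,\cdot\,)$, and let $P(x)=\prod_{j=0}^{\dim\fk}(x-q^j)$. By homogeneity, all nilpotent orbital integrals of the Fourier transform of $P(\mathsf D)\Phi^\flat$ vanish. Hence $P(\mathsf D)\Phi^\flat$ has the same orbital integrals as a function $\eta$ whose Fourier transform is supported away from the nilpotent cone.

Let $\Phi'$ be the tensor product of $\eta$ with the normalized characteristic function of a large lattice in $\fq$. Then $\Phi'^\flat=\eta$, and the support $\Xi$ of the Fourier transform of $\Phi'$ is a compact set without nilpotent elements. For a fixed $e$ and large $R$, the operator $\tilde I_\phi(\Phi'_R)$ is $\tilde I_\phi(\gamma)$ times a combination of the projections onto the characters of $K(R-e)/K(R+e)$ attached to $\varpi^{-R}\xi$, where $\xi+\fp^e\fg(\fo)\subset\Xi$.

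If such a character occurs in the irreducible representation $I_\phi$, it intertwines with the trivial character of $K(r)$. Then $\xi+\fp^e\fg(\fo)$ meets a conjugate of $\fp^{R-r}\fg(\fo)$. Characteristic polynomials show that this is impossible once $R-r$ exceeds a constant. For such $R$ we get $\tr\tilde I_\phi(\Phi'_R)=0$, which is the recurrence.

It follows that
\[
d(R)=\sum_{|j|\le\dim\fk}\alpha_j\,q^{jR/2}\qquad\text{for even }R\ge r+O(1).
\]
Let $R\to\infty$ and compare with the local character expansion. The coefficients of the regular nilpotent orbits are dimensions of spaces of Whittaker functionals \cite{Rod,MW87,Var}. Since the packet has a generic member, $\alpha_{2u_H}$ is bounded below independently of $\phi$. Inverting a fixed Vandermonde matrix, we obtain
\[
q^{Ru_H}\ll\max_{0\le i\le2\dim\fk}d(R+2i)=d(R+4\dim\fk).\qedhere
\]
\end{proof}

\subsection{Two upper bounds}
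Let $\ft$ be a Bernstein component of $H(F_v)$, given by a supercuspidal representation $\sigma$ of a Levi subgroup $M$. Put $D_r(\ft)=\dim(\Ind\sigma)^{K_H(r)}$. This bounds the dimension of the fixed vectors in every standard module of $\ft$.

\begin{lemma}\label{lem:dim}
For $r\ge1$ we have $\sum_\ft D_r(\ft)^2\ll r^Cq^{r\dim H}$.
\end{lemma}

\begin{proof}
Put $K_M(r)=M\cap K_H(r)$. We have $D_r(\ft)\ll q^{r(\dim H-\dim M)/2}\dim\sigma^{K_M(r)}$. Let $M^1$ be the common kernel of the unramified characters of $M$. The $K_M(r)$-bi-invariant coefficients of $\sigma$, restricted to $M^1$, span a space of dimension $\gg(\dim\sigma^{K_M(r)})^2$. These spaces are mutually orthogonal for distinct $\ft$.

Such coefficients are supported on $\{g:\|\Ad g\|\le q^{Cr}\}$. This is property (PSC), which holds at every place by \cite{GLMS}, with a uniform constant at almost all places by \cite{FL19}. So all these functions live on $O(r^C)$ double cosets $K_M(0)aK_M(0)$.

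The stabilizer of $a$ in $K_M(0)\times K_M(0)$ contains the pairs $(\bar ut\,aua^{-1},\,a^{-1}\bar ua\,tu)$. Here $u,t,\bar u$ are integral points of the three factors of a big cell for which $a$ contracts $U$. These give $\gg q^{r\dim M}$ pairs modulo $\fp^r$. Hence each double coset contains $O(q^{r\dim M})$ double cosets of $K_M(r)$, and the lemma follows.
\end{proof}

For a bilinear form $B$, let $Q_B$ be the quadratic form $x\mapsto B(x,x)$.

\begin{lemma}\label{lem:isom}
Let $B$ be a unimodular bilinear form on $\fo^{2m}$, and let $s\le r$ be maximal with $Q_B\equiv0$ modulo $\fp^s$. The isometry group of $B$ modulo $\fp^r$ has order $\ll q^{r(2m^2-m)+2ms}$.
\end{lemma}

\begin{proof}
We use the following principle for a linear action of a reductive group. Suppose that all orbits in a Zariski open set have dimension at least $k$. Then an integral point of that set has $\gg q^{jk}$ conjugates modulo $\fp^j$, uniformly at almost all places. At each remaining place the same holds uniformly on compact subsets. Indeed, a $k\times k$ minor of the differential of the orbit map is a unit in the first case and is bounded below in the second. In the first case the orbit over the residue field also has $\gg q^k$ points.

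The centralizer of a semisimple element of $\tG$ is a form of $\Sp_{2i}\times\mathrm O_j\times\prod\GL_{k_l}$, where $2i+j+2\sum k_l=2m$. Non-zero orbits in $\mathfrak{sp}_{2m}$ have dimension at least $2m$. So an invertible form that is not alternating has an isometry group of dimension at most $2m^2-m$. The principle now gives the lemma if $s\le\ord_v2$.

If $s>\ord_v2$, then $A=(B-{}^tB)/2$ is unimodular and alternating. An isometry of $B$ modulo $\fp^r$ preserves $A$ modulo $\fp^{r-\ord_v2}$. It also fixes the primitive form $\varpi^{-s}Q_B$ modulo $\fp^{r-s}$. We conclude by applying the principle, with $k=2m$, to the action of $\Sp_{2m}$ on non-zero quadratic forms.
\end{proof}

\part{Asymptotic formula}

In this part we count cusp forms, and then isolate the cuspidal parameters in the spectrum of $H$.

\section{Mean square bounds for numbers of cusp forms}

In this section $\fn$ is an arbitrary ideal, and $\lambda_\pi$ denotes the archimedean infinitesimal character of $\pi$. Fix $R>0$. For $\Lambda\ge1$, let $\cC_H(\fn,\Lambda)$ be the set of $\pi\in\cC_H$ with a $K(\fn)$-fixed vector such that $\|\re\lambda_\pi\|\le R$ and $\|\lambda_\pi\|\le\Lambda$. For a family $\fs=(\fs_v)_{v\mid\fn}$ of connected components of $\theta$-stable parameters, let $\cN_H(\fs)$ be the number of these $\pi$ with local parameters in $\fs$.

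\begin{proposition}\label{prop:count}
We have
\[
\sum_\fs\cN_H(\fs)^2\ll\Lambda^CN^{\dim H+\epsilon},
\]
uniformly over all simple endoscopic data $H$ of $\tG$, with arbitrary central character.
\end{proposition}

We use Arthur's distribution $J^T$, both for connected groups and for $\tG$, with $T$ a large multiple of the sum of the positive coroots. It is a polynomial in $T$. Let $F(x,T)$ be Arthur's characteristic function of a truncated Siegel set. For $f$ of level $\fn$ supported in a fixed compact set,
\begin{equation}\label{eq:trunc}
J^T(f)=\int F(x,T)\sum_\xi f(x^{-1}\xi x)\,dx+O\bigl(N^C\|f\|e^{-c\|T\|}\bigr).
\end{equation}
Here $\xi$ runs over the rational points, the integral is over the automorphic quotient, and $\|f\|$ is a Sobolev norm. See \cite{FL16} for connected groups, and \cite[Theorem 4.1]{Par} and \cite{Wak} for $\tG$. Applying \eqref{eq:trunc} to a fixed majorant shows that the integral is $O(\|f\|_\infty\|T\|^C)$. We always take $\|T\|$ to be a large multiple of $\log(2N)$.

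\subsection{A fixed group}

\begin{lemma}\label{lem:Ktype}
Let $L$ be $H$ or $\GL_k$, and let $\tau$ be a representation of $K_L(\fo_F)/K_L(\fn)$. Then
\[
\sum_\sigma\dim\Hom(\tau,\sigma_{\mathrm{fin}})\ll\Lambda^CN^\epsilon\dim\tau,
\]
where $\sigma$ runs, with multiplicity, over the cuspidal representations of $L(\A)^1$ with $\|\lambda_\sigma\|\le\Lambda$.
\end{lemma}

\begin{proof}
Let $g$ be an archimedean approximate identity of radius $c/\Lambda$. Testing on a vector of lowest $K$-type gives $\tr\sigma_\infty(g*g^*)\ge\frac14$. The function $f=(g*g^*)\otimes\overline{\tr\tau}$ is positive definite. The number $J^T(f)$ is the trace of the truncation of $R(f)$ \cite{Art80}, and truncation fixes cusp forms. So $J^T(f)$ is at least the trace of $f$ on the cuspidal spectrum. Now apply \eqref{eq:trunc} and $|\tr\tau|\le\dim\tau$.
\end{proof}

Let $H$ be fixed and $\pi\in\cC_H(\fn,\Lambda)$. The corresponding space $L^2_\psi$ is cuspidal. Otherwise $\pi$ would be nearly equivalent to an isobaric sum with several terms, contrary to the theorem of Jacquet and Shalika.

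Put $\fn'=\fn\prod\fp_v^{a_v}$. By Proposition \ref{prop:level}(2), the finite part of $\Sigma_\pi$ has a space of $K_H(\fn')$-fixed vectors of dimension $\gg N^{u_H-\epsilon}$. Lemma \ref{lem:Ktype}, with $\tau$ the regular representation, gives
\begin{equation}\label{eq:count1}
\#\cC_H(\fn,\Lambda)\ll\Lambda^CN^{b_H+\epsilon}.
\end{equation}
For each $\fs$ that occurs, choose an irreducible constituent $\tau(\fs)$ of this space of fixed vectors. The same lemma gives
\[
\sum_\fs\cN_H(\fs)^2\le\sum_\tau\Bigl(\sum_{\tau(\fs)=\tau}\cN_H(\fs)\Bigr)^2\ll\Lambda^CN^\epsilon\sum_\tau(\dim\tau)^2\ll\Lambda^CN^{\dim H+2\epsilon}.
\]
This proves Proposition \ref{prop:count} for each fixed $H$. For $E=F$ and odd $n$, twisting reduces all central characters to the trivial one. It remains to treat $\SO_{2m}(\chi)$ uniformly in $\chi\neq1$. Note that only $O(N^\epsilon)$ quadratic characters have conductor dividing $\fn$.

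\subsection{Even orthogonal groups of varying discriminant}
Let $E=F$, $n=2m$ and $H=\SO_{2m}(\chi)$ with $\chi\ne1$. Let $(J,\Psi)$ now denote the product over $v\mid\fn$ of the pairs $(J_{r_v},\Psi)$ for $\GL_n$, with $K_0=\GL_n(\fo)$ and $\theta$-stable $\Psi$.

By Lemma \ref{lem:GG}, a self-dual cuspidal $\pi$ with a $K(\fn)$-fixed vector contains a unique $K$-type $\rho(\pi)$ in which $\Psi$ occurs. It is $\theta$-stable and depends only on $\fs$. Let $\cN(\rho)$ be the number of $\pi\in\cC_H(\fn,\Lambda)$ with $\rho(\pi)=\rho$, and put $\|\cN\|^2=\sum_\rho\cN(\rho)^2$. It suffices to prove, by induction on $m$ and for every $R$, that
\begin{equation}\label{eq:goal}
\|\cN\|\ll\Lambda^CN^{m^2-m/2+\epsilon}.
\end{equation}
By Lemma \ref{lem:GG}(2), $\Ind_J^K\Psi$ has $O(N^{2m-1+\epsilon})$ constituents with a given central character. So \eqref{eq:goal} and the Cauchy--Schwarz inequality imply
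\begin{equation}\label{eq:count2}
\#\cC_H(\fn,\Lambda)\ll\Lambda^CN^{m^2+(m-1)/2+\epsilon}\le\Lambda^CN^{m^2+m-1+\epsilon}.
\end{equation}

\subsubsection*{The test function}
Let $e_\rho$ and $e_\Psi$ be the idempotents attached to $\rho$ and $\Psi$. Put $\varphi=\sum_\rho\cN(\rho)\,e_\rho*e_\Psi$, extended by the unit elements at the other finite places and regarded as a function on $K\theta$.

Let $g$ be a Weyl-invariant Paley--Wiener function of the infinitesimal character which commutes with complex conjugation and satisfies $g(0)=2$. If $\pi_\infty$ is unitary and self-dual, it is isomorphic to its complex conjugate, so $g(c\lambda_\pi/\Lambda)$ is real. Finitely many components of $\theta$-stable archimedean parameters meet $\|\re\lambda\|\le R$. By the twisted Paley--Wiener theorem \cite{DM}, there is $f_\infty$ whose twisted trace on standard modules is $g(c\lambda/\Lambda)^2$ on these components and $0$ on all others. By the open mapping theorem, we may take its support and $K$-types in fixed sets, and any prescribed Sobolev norm to be $O(\Lambda^C)$. For small $c$, the twisted trace is at least $1$ on $\cC_H(\fn,\Lambda)$.

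Let $f$ be the average of the central translates of $f_\infty\otimes\varphi$ against $\chi$, over a bounded fundamental domain for $F^\times\bs\A^1$. As usual, we also integrate over the central $\R_{>0}$. Then $f$ is supported in a fixed compact set, and it acts only on representations with central character $\chi$.

By Lemma \ref{lem:GG}, the operator $\theta$ normalized by $\psi_U$ fixes the $\Psi$-eigenvector of a generic representation. The same is true of spherical vectors when $\psi_U$ is unramified. At each place, $\psi_U$ comes from a dilate $\psi_F(a\,\cdot\,)$, and the two normalizations of $\theta$ differ by $\chi_v(a)$. So all cuspidal terms have the same sign, and
\begin{equation}\label{eq:lower}
\|\cN\|^2\le\Bigl|\sum_{\pi\text{ cuspidal}}\tr\tilde\pi(f)\Bigr|.
\end{equation}
We shall bound all other terms of the twisted trace formula by $\|\cN\|\Lambda^CN^{m^2-m/2+\epsilon}$. This will prove \eqref{eq:goal}.

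\subsubsection*{The spectral side}
By \cite{LW,MuW}, the other spectral terms are indexed by the discrete representations $\sigma=\bigotimes\sigma_i$ of Levi subgroups for which the multiset $\{\sigma_i\}$ is self-dual, cuspidal representations of $G$ being excluded. Each term is a finite sum of integrals over spaces $i\fa^*_{\widetilde L}$. The integrand is the trace of a product of $\Ind(\sigma_\nu)(f)$, unitary operators, and first derivatives of rank one intertwining operators in linearly independent variables.

The group $\GL_n$ has the properties (TWN) and (BD) of \cite[\S5]{FLM15}. Hence, on vectors of level $\fn$ and bounded $K$-type, the norm of such a derivative has integral $O((1+\|\lambda_\sigma\|)^CN^\epsilon)$ against $(1+|\nu|)^{-C}$. By Lemma \ref{lem:GG}(3), $\Ind(\sigma_\nu)(f)$ has bounded rank. Its norm is at most $\|\cN\|\Lambda^C$ times any prescribed negative power of $1+\|\lambda_\sigma\|+\|\nu\|$, and it vanishes unless $\re\lambda_\sigma$ is bounded. So it suffices to show that the number of $\sigma$ with $\|\lambda_\sigma\|\le\Lambda$ and total central character $\chi$ is $O(\Lambda^CN^{m^2-m/2+\epsilon})$.

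Split $\{\sigma_i\}$ into blocks, each consisting of a self-dual representation or a dual pair. Put $\beta(k)=\lfloor k/2\rfloor(\lfloor k/2\rfloor+1)$. The number of blocks of size $k$ has exponent at most $\beta(k)$ in $N$. If $k$ is even and the central character is non-trivial, the exponent is at most $\beta(k)-1$. For cuspidal blocks this follows from \eqref{eq:count1} and, inductively, from \eqref{eq:count2}. Residual blocks come from cuspidal representations of at most half the size. Dual pairs have exponent at most $(k/2)^2$ by Lemma \ref{lem:Ktype}.

Since $\chi\ne1$, there are three possibilities.
\begin{itemize}
\item There is one block. It is then residual, and the exponent is at most $\beta(m)\le m^2-m$.
\item Some block has odd size. The total exponent is at most $\beta(2m-2)=m^2-m$.
\item There are several blocks, all of even size. Then $m\ge2$, and the total exponent is at most $\beta(2m-2)+\beta(2)-1=m^2-m+1$.
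\end{itemize}
In each case the exponent is at most $m^2-m/2$.

\subsubsection*{The geometric side}
The geometric side is the value at $T=0$ of the polynomial $J^T(f)$. By interpolation, it suffices to bound the integral in \eqref{eq:trunc} for $\|T\|\asymp\log(2N)$. There we may replace $\varphi$ by its average $\varphi^K$ under conjugation by $K$. By Schur orthogonality, $\|\varphi^K\|_2=\|\cN\|$. Since $\varphi^K$ is a class function modulo $\fn$, Lemma \ref{lem:isom} gives
\begin{equation}\label{eq:pointwise}
|\varphi^K(B)|\ll\|\cN\|\,N^{m^2-m/2+\epsilon}\,(\mathrm N\fa)^m,
\end{equation}
where $\fa$ is the greatest common divisor of $\fn$ and the coefficients of $Q_B$.

We now count rational forms $B$. A point of a Siegel set is the product of $a=\diag(a_1,\dots,a_n)$, with $a_i\in\R_{>0}$, and an element of a fixed compact set. Put $y_i=a_i^{-[F:\Q]}$, so that $y_1\ll\dots\ll y_n$ and $\prod y_i=1$. The forms that contribute have bounded denominators, and $a_ia_jB_{ij}$ is bounded at infinity. Thus $B_{ij}$ takes $O(1+y_iy_j)$ values, and it vanishes unless $y_iy_j\gg1$.

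Since $B$ is invertible, $y_iy_{n+1-i}\gg1$ for all $i$, and hence $y_iy_{n+1-i}\asymp1$. The number of forms is therefore
\[
\ll\prod_{i+j>n+1}y_iy_j\asymp\prod_{i<j}y_j/y_i=:\Delta,
\]
while the Haar measure has density $\Delta^{-1}$.

Use as coordinates the entries $B_{ij}$ with $i<j$ and the coefficients of $Q_B$. Suppose that $Q_B$ is non-zero and divisible by $\fa$, up to the bounded denominators. Then $y_n^2\gg\mathrm N\fa$. For $2\le i\le n$, the condition on the $(i,n)$ coefficient improves the count by the factor $(y_iy_n)^{-1}+(\mathrm N\fa)^{-1}$. The factor for $i=n$ is $O(1/\mathrm N\fa)$. So is the product of the factors for $i$ and $n+1-i$, when $2\le i\le m$. Hence there are $O(\Delta(\mathrm N\fa)^{-m})$ such forms. By \eqref{eq:pointwise}, summing over $\fa\mid\fn$, the non-alternating forms contribute $O(\|\cN\|\Lambda^CN^{m^2-m/2+\epsilon})$.

There are $O(\Delta y_n^{-2})$ alternating forms. For them we may therefore remove $F(x,T)$, at the cost of $O(\|f\|_\infty e^{-c\|T\|})$. What remains is a multiple of the ad\`elic orbital integral of $f$ at $\theta$. Conjugation by symplectic similitudes shows that this distribution is invariant under central translation. It vanishes on $f$ because $\chi\ne1$.

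Together with \eqref{eq:lower}, this proves \eqref{eq:goal} and completes the proof of Proposition \ref{prop:count}. \qed

\section{The cuspidal parameters}

Fix a finite set $S'$ of places containing the archimedean ones, a function $h\in\cH(H(F_{S'}))$, and an ideal $\fc$ prime to $S'$.

\begin{theorem}\label{thm:asym}
Let $\fn$ be prime to $S'$. Let $\varphi=\bigotimes_{v\notin S'}\varphi_v$ be bi-invariant under $K_H(\fc\fn)$, with $|\varphi_v|\le\one_{K_H(r_v)}$ for all $v$. Then
\[
m_H\sum_{\pi\in\cC_H}\Theta_\pi(h\otimes\varphi)=\vol(H(F)\bs H(\A))\,h(1)\varphi(1)+O(N^{-d_H+\epsilon}).
\]
The same holds with $\cD_H$ in place of $\cC_H$.
\end{theorem}

\begin{proof}
The group $H$ satisfies (TWN) by \cite{FL17}, and (BD) by \cite{FL19} and \cite[Corollary 1.6]{GLMS}. Hence \cite[\S\S3, 7]{FLM15} gives
\begin{equation}\label{eq:FLM}
\tr R_\disc(h\otimes\varphi)=\vol(H(F)\bs H(\A))\,h(1)\varphi(1)+O(N^{-d_{\min}+\epsilon}),
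\end{equation}
where $2d_{\min}$ is the least dimension of a non-zero nilpotent orbit. The estimates are stated there for the characteristic function of $K_H(\fn)$. They apply to our $\varphi$ because the non-trivial unipotent terms are bounded through the absolute value and the level of the test function, and the continuous terms through operator norms on the space of fixed vectors.

In the four cases $d_{\min}$ equals $n-1$, $\max(1,2m-2)$, $m$ and $2m-3$ respectively, so $d_{\min}\ge d_H$ unless $H$ is a torus. For a torus, \eqref{eq:FLM} has no remainder for large $N$, by Poisson summation.

By (E2), it remains to show that
\begin{equation}\label{eq:noncusp}
\sum_{\psi\text{ not cuspidal}}\bigl|\tr(h\otimes\varphi\mid L^2_\psi)\bigr|\ll N^{-d_H+\epsilon}.
\end{equation}
Suppose that $\psi=\boxplus\pi_i[l_i]$ contributes. By Lemma \ref{lem:standard}, Proposition \ref{prop:level}(1) and (E4), the depths of the $\pi_{i,v}$ are bounded in terms of the level of $h\otimes\varphi$. By Lemma \ref{lem:GG}(1) and (E2), each $\pi_i$ then has a $K(\fn')$-fixed vector, where $\fn'$ is $\fn$ times a fixed ideal. We take that ideal divisible by $\fc$, by the level of $h$ and by the bad primes. Since $h$ is $K$-finite, $\re\lambda_{\pi_i}$ is bounded.

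For $v\mid\fn'$, let $D_v(\psi)$ be the maximum of $D_{\ord_v\fn'}(\ft)$ over the Bernstein components $\ft$ whose parameters agree with $\psi_v$ on inertia. Put $D(\psi)=\prod_vD_v(\psi)$. Lemma \ref{lem:standard} gives, for every $k$,
\[
\tr(h\otimes\varphi\mid L^2_\psi)\ll_k N^{-\dim H+\epsilon}\,D(\psi)\prod_i(1+\|\lambda_{\pi_i}\|)^{-k}.
\]

Fix the $l_i$ and the types $H_i$ of the $\pi_i$; there are $O(N^\epsilon)$ choices. The number $D(\psi)$ depends only on the components $\fs_i$ of the $\pi_i$. At each place, only $O(1)$ tuples $(\fs_{i,v})_i$ have a given restriction to inertia. So (E3) and Lemma \ref{lem:dim} give $\sum_{(\fs_i)}D(\psi)^2\ll N^{\dim H+\epsilon}$. By the Cauchy--Schwarz inequality and Proposition \ref{prop:count},
\begin{equation}\label{eq:CS}
\sum_{\psi:\ \|\lambda_{\pi_i}\|\le\Lambda}D(\psi)\le\sum_{(\fs_i)}D(\psi)\prod_i\cN_{H_i}(\fs_i)\ll\Lambda^CN^{\frac12(\dim H+\sum_i\dim H_i)+\epsilon}.
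\end{equation}
Summing dyadically over $\Lambda$, we see that \eqref{eq:noncusp} holds as soon as $\dim H-\sum_i\dim H_i\ge2d_H$.

For $\pi_i$ on $\GL_k$, the dimension of $H_i$ is $k^2$, $\binom{k+1}2$ or $\binom k2$, according as $\pi_i$ is conjugate self-dual, symplectic or orthogonal. Replacing $\pi_i[l_i]$ by a cuspidal summand of the same size does not decrease this number. So, for several summands, the sum is largest for the partition $(n-2,2)$ in Case (ii), and for $(n-1,1)$ in the other cases. The difference $\dim H-\sum\dim H_i$ is then
\[
2n-2,\qquad 4m-4,\qquad 2m,\qquad 2m-1
\]
in Cases (i), (ii), (iii), (iv) respectively. A single non-cuspidal summand has $k\le n/2$, and the difference is at least as large. For $\SO_3$ only this last possibility arises, and the difference is $3$.

This proves \eqref{eq:noncusp} except for $\SO_2$. For that group there are $O(N^\epsilon)$ non-cuspidal parameters, and $D(\psi)\le1$, so \eqref{eq:noncusp} holds as well.
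\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Let $(n_1,n_2)=(n-2,2)$ in Case (ii), and $(n-1,1)$ in Cases (i) and (iii). Take an odd prime $p$, inert in $E$ if $E\ne\Q$. For $v=\infty$ and $v=p$, choose a discrete parameter $\phi_v=\phi_{1,v}\oplus\phi_{2,v}$ of $H$ with $\dim\phi_{i,v}=n_i$. We take the $\phi_{i,p}$ to be irreducible representations of the Weil group. Let $H_i$ be global data of which the $\phi_{i,v}$ are parameters. In Case (iii) this means choosing a quadratic $\chi$ with $\chi_v=\phi_{2,v}$ at both places, and $H_1=\SO_{2m}(\chi)$. In each case
\[
b_H-b_{H_1}-b_{H_2}=d_H.
\]

Let $S$ contain $\infty$, $p$ and the bad places of $H$, $H_1$ and $H_2$. Let $h_\infty$ be the sum of the pseudo-coefficients of the members of the packet of $\phi_\infty$. Let $h_p$ be the corresponding sum of normalized matrix coefficients for the packet of $\phi_p$, which is supercuspidal by (E3). At the other places of $S$, let $h_v$ be the characteristic function of a small congruence subgroup. By (E1), choose $f$ with $f^H(zx)=h(x)$.

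For a large prime $\fn$, put $\varphi=\one_{K^S_H(\fn)}$. Since $h$ is cuspidal at two places, the geometric side of the trace formula for $h\otimes\varphi$ consists of invariant orbital integrals \cite[Theorem 7.1]{Art88}. Only unipotent classes occur for large $N$, and the non-trivial ones vanish on $h_\infty$ \cite[Theorem 5.1]{Art89}. As $h_p$ is supercuspidal, \eqref{eq:FLM} holds with no remainder. So the remainder in \eqref{eq:main} is a fixed non-zero multiple of
\[
\sum_{\psi\text{ not cuspidal}}\tr(h\otimes\varphi\mid L^2_\psi).
\]

By Lemma \ref{lem:standard} and (E3), only parameters with $\psi_p=\phi_p$ contribute. They have the form $\pi_1\boxplus\pi_2$. The term with $x\ne1$ in (E2) vanishes at $p$, so every contribution is non-negative. Suppose that the $\pi_i$ have the prescribed components at $\infty$ and $p$, bounded level at the other places of $S$, and $K^S(\fn)$-fixed vectors. If the congruence subgroups at $S$ were chosen small enough, Proposition \ref{prop:level}(2) shows that the contribution is $\gg N^{u_H-\dim H}=N^{-b_H}$.

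It remains to find $\gg N^{b_{H_i}}$ such $\pi_i$. For $n_i=1$ this is elementary. Otherwise, apply Theorem \ref{thm:asym} to $H_i$ with the analogous test function. It shows that the dimensions of the $K_{H_i}(\fn)$-fixed vectors in the packets of these $\pi_i$ sum to $\gg N^{\dim H_i}$. At a prime level each dimension is $O(N^{u_{H_i}})$. Indeed, by the theory of depth zero representations \cite{MP}, the fixed vectors form a representation of bounded length of a finite reductive group. The remainder is therefore $\gg N^{b_{H_1}+b_{H_2}-b_H}=N^{-d_H}$. \qed

\part{Density theorem}

The weights $t(\pi,\fn)$ need not be positive. In this part we dominate them by dimensions of fixed vectors on $H$, and then use a Stone--Weierstrass argument as in \cite{Sau,TW}.

\section{Proof of Theorem \ref{thm:density}}\label{sec:density}

By Propositions \ref{prop:transfer} and \ref{prop:value}, there is a fixed ideal $\fc$ such that $e_\fn^H$ is bi-invariant under $K_H^S(\fc\fn)$ and $\|e_\fn^H\|_1\ll|M_H(\fn)|\vol(K^S_H(\fc\fn))$. The constituents of $\Sigma_\pi$ are unitary by (E2). Hence $|\mu_{H,\fn}|\le C\nu_\fn$, where
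\[
\nu_\fn=\vol(K^S_H(\fc\fn))\sum_{\pi\in\cC_H}\dim(\Sigma_\pi^S)^{K^S_H(\fc\fn)}\,\delta_{\pi_S}.
\]
By Theorem \ref{thm:asym} and \eqref{eq:planch}, $\nu_\fn(\hat f)\to\nu(\hat f)$ for all $f$, where $\nu$ is a positive multiple of $|\mu_H|$.

Let $\cX$ be the space of $\theta$-stable parameters of $G(F_S)$ that are hermitian and have real exponents in $[-\frac12,\frac12]$. It is locally compact and Hausdorff, and it contains the generic unitary $\theta$-stable representations. By the twisted Paley--Wiener theorems \cite{Rog,DM}, the functions $\phi\mapsto\tr\tilde I_\phi(f)$ form a subalgebra $\mathcal A$ of $C_0(\cX)$. It is closed under complex conjugation, separates points and has no common zero. So it is dense in $C_0(\cX)$.

Let $g\in C_c(\cX)$ and $\epsilon>0$. Choose $a\in\mathcal A$ which is non-negative, and positive on the support of $g$. Choose $b\in\mathcal A$ with $|g/a-b|\le\epsilon$ on $\cX$, where $g/a$ is extended by zero. Then $|g-ab|\le\epsilon a$, and $\nu_\fn(a)$ is bounded. Applying Theorem \ref{thm:main} to $ab$ and letting $\epsilon\to0$, we obtain
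\[
\mu_{H,\fn}(g)\to c_H\mu_H(g),\qquad\nu_\fn(g)\to\nu(g).
\]

Let $Y\subset\cX$ be relatively compact with $\nu$-null boundary. There are $g_1,g_2\in C_c(\cX)$ with $|\one_Y-g_1|\le g_2$ and $\nu(g_2)$ arbitrarily small. Hence $\mu_{H,\fn}(Y)\to c_H\mu_H(Y)$ and $\nu_\fn(Y)\to\nu(Y)$.

A tempered parameter that is a limit of non-tempered hermitian ones is fixed by a Weyl element which acts non-trivially on its family. Such parameters form a set of lower dimension, which is $\nu$-null. So the closure of the non-tempered part of $\cX$ is $\nu$-null. Both assertions for $\cC_H$ follow.

Finally, a relatively compact subset of the unitary dual has bounded level and bounded infinitesimal character. By \eqref{eq:CS}, the total variation of the contribution of $\cD_H\setminus\cC_H$ on such a set is $O(N^{-d_H+\epsilon})$. This proves the assertions for $\cD_H$. \qed

\end{document}
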